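\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

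\title[Reduction of Kummer surfaces via Weierstrass equations]
{Good reduction of Kummer surfaces in residue characteristic $2$ via Weierstrass equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto proved that the Kummer surface of an abelian surface with good supersingular reduction in characteristic $2$ has potential good reduction.
We give a short proof, using neither semistable models nor the minimal model program:
a suitably scaled Weierstrass equation of the Kummer surface already defines a model whose fibers have only rational double points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be a Henselian discrete valuation ring whose fraction field $K$ has characteristic $0$ and whose residue field $k$ is perfect.
A smooth proper surface over $K$ has \emph{good reduction} if it is the generic fiber of a smooth proper algebraic space over $\cO$,
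and \emph{potential good reduction} if this becomes true over a finite extension of $K$.

Let $A$ be an abelian surface over $K$ that extends to an abelian scheme $\cA$ over $\cO$,
and let $\Km(A)$ be its Kummer surface, the minimal resolution of $A/\{\pm 1\}$.
Usually one obtains a smooth model of $\Km(A)$, after extending $K$, by blowing up $\cA/\{\pm 1\}$.
This is due to Ito if $\charac k \neq 2$ (see \cite[Section 4]{Mat15a}),
and to Lazda--Skorobogatov \cite{LS} if $\charac k = 2$ and $\cA_k$ is not supersingular.
In the remaining case the special fiber of $\cA/\{\pm 1\}$ is a rational surface with an elliptic singularity.
That case is the main theorem of Matsumoto \cite{Mat23}, which completes the following statement.

\begin{thm} \label{thm:kummer}
Suppose $\charac k = 2$.
If an abelian surface $A$ over $K$ has good reduction, supersingular or not, then $\Km(A)$ has potential good reduction.
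\end{thm}

The proof in \cite{Mat23} starts from Katsura's two types of elliptic singularities \cite{Kat}.
For each type it performs weighted blow-ups of $\cA/\{\pm 1\}$ and classifies the singularities that appear.
It then passes to a semistable model by \cite{Sai}, runs the MMP of Takamatsu--Yoshikawa \cite{TY},
and concludes by the analysis of degenerate K3 surfaces in \cite[Section 3]{Mat15b}.

In this paper we give a proof that needs none of these steps.
We use only two properties of $\Km(A)$: its Picard number is large, and it is dominated by $A$.
Thus what we prove is the following. We abbreviate ``rational double point'' to RDP.

\begin{thm} \label{thm:main}
Suppose $\charac k = 2$. Let $X$ be a K3 surface over $K$ such that
\begin{enumerate}
\item the Picard number of $X_{\Kbar}$ is at least $17$, and \label{item:rank}
\item there are a smooth proper $\cO$-scheme $\cS$, with geometrically connected fibers of dimension $2$,
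and a dominant rational map $\cS_{\Kbar} \dashrightarrow X_{\Kbar}$. \label{item:dominated}
\end{enumerate}
Then, after a finite extension of $K$, there is a flat projective $\cO$-scheme $\cW$ whose geometric fibers have at worst RDPs
and such that $X$ is the minimal resolution of $\cW_K$.
Consequently $X$ has potential good reduction.
\end{thm}

The method is as follows.
By (\ref{item:rank}), $X_{\Kbar}$ has an equation
\[ y^2 = x^3 + t^7 + (\text{terms of lower weight}). \]
We change coordinates so that ten specified coefficients vanish,
and rescale so that the others are integral and one of them is a unit.
This defines $\cW$.
The ten coefficients are chosen so that the reduction cannot be transformed into $y^2 = x^3 + t^7$ (Section \ref{subsec:normal form}).
It follows that a singularity of the special fiber is either an RDP or the contraction of a smooth or nodal cubic $C$ (Section \ref{subsec:singularities}).
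In the second case $H^1(C)$ would contribute to $H^2(X_{\Kbar})$,
and a cup product computation shows that (\ref{item:dominated}) forbids this (Section \ref{subsec:constraint}).

Several of the ideas have precedents.
Over $\mathbb{C}$ this family of equations, and the resulting compactification of the moduli space by a weighted projective space,
go back to Brieskorn \cite{Bri} and Looijenga \cite{Loo}.
Hashimoto--Ueda \cite[Section 3]{HU}, following Shiga, describe it in terms of Weierstrass equations and list the members with singularities worse than RDPs.
Our Sections \ref{subsec:normal form} and \ref{subsec:singularities} are a $2$-adic version of that picture.
The classical normal form does not work at $2$ (Example \ref{ex:short form}),
and ours plays the role that Deuring's form $y^2 + a_1 xy + a_3 y = x^3$ plays for elliptic curves.
Degenerations of elliptic K3 surfaces in equal characteristic $p$ were studied by Rudakov--Shafarevich \cite{RS}.
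Matsumoto \cite[Example 6.4]{Mat16} proved potential good reduction for a family of K3 surfaces with an automorphism of order $11$
by combining an integral Weierstrass equation with Artin's simultaneous resolution, as we do here.

The construction in \cite{Mat23} has a by-product that we do not recover:
it exhibits the special fiber as an inseparable analogue of a Kummer surface (see \cite{Mat24}).

\section{Preliminaries}

From now on $\charac k = 2$. We fix an odd prime $l$, write $H^i(-)$ for \'etale cohomology with coefficients in $\bQ_l$, and ignore Tate twists.
The results of this section are standard.

\subsection{Weierstrass surfaces and RDPs} \label{subsec:weierstrass}

Consider a polynomial
\begin{equation} \label{eq:weierstrass}
F = y^2 + a_1 xy + a_3 y - x^3 - a_2 x^2 - a_4 x - a_6 .
\end{equation}
Its discriminant $\Delta$, viewed as a polynomial in $a_3$, has leading term $-27 a_3^4$.

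Suppose $R$ is a ring and $a_i \in R[t]$ with $\deg a_i \leq 2i$.
Then $F$ defines a family of projective cubics $W(F) \to \bP^1_R$;
over the chart with coordinate $z = 1/t$ its coefficients are $z^{2i} a_i(1/z)$.
The scheme $W(F)$ is a hypersurface in a $\bP^2$-bundle over $\bP^1_R$, and is flat and projective over $R$.
If $R$ is an algebraically closed field, then $W(F)$ is an integral surface, smooth along the zero section,
with at most one singular point on each cubic.

\begin{prop} \label{prop:local}
Suppose $k$ is algebraically closed.
\begin{enumerate}
\item \label{item:tate}
Let $F$ be as in \eqref{eq:weierstrass}, with $a_i \in k[[z]]$ and $\Delta \neq 0$.
\begin{enumerate}
\item If $F$ is a minimal Weierstrass equation, then the surface $F = 0$ has at worst RDPs.
\item If it is not, then a substitution $x \mapsto x + r$, $y \mapsto y + sx + w$ with $r, s, w \in k[[z]]$ makes every $a_i$ divisible by $z^i$.
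\item If $\ord_z a_i \geq i$ for $i \leq 4$ and $\ord_z a_6 = 5$, then $F$ is minimal (of type $\mathrm{II}^*$).
\end{enumerate}
\item \label{item:determinacy}
If $f \in k[[z,x,y]]$ defines an isolated hypersurface singularity,
then adding to $f$ a series of sufficiently high order does not change the isomorphism class of $k[[z,x,y]]/(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (\ref{item:tate}) see Tate's algorithm \cite{Tat} and, for (a), also \cite[Section 9.4]{Liu}.
For (\ref{item:determinacy}) see \cite[Section 2]{BGM}.
\end{proof}

\begin{thm}[Artin \cite{Art}] \label{thm:artin}
Let $\cW$ be a flat proper $\cO$-scheme whose geometric fibers are surfaces with at worst RDPs.
After a finite extension of $K$, there are a smooth proper algebraic space $\cX$ over $\cO$
and a morphism $\cX \to \cW$ that is the minimal resolution on each geometric fiber.
\end{thm}

The generic fiber is allowed to be singular.
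(The theorem is often stated over a strictly Henselian base. Being of finite presentation, the resolution descends to a finite extension of $K$.)

\subsection{K3 surfaces of Picard number at least $17$}

\begin{prop} \label{prop:equation}
A K3 surface $X$ over $\Kbar$ of Picard number $\rho \geq 17$ is the minimal resolution of $W(F)$ for some
$F = y^2 - x^3 - a_4 x - a_6$, where $\deg a_4 \leq 4$ and $a_6$ is monic of degree $7$.
\end{prop}
\begin{proof}
We use two results of Nikulin \cite[Corollaries 1.10.2 and 1.13.3]{Nik}.
Let $q$ be a nondegenerate finite quadratic form on a group with $d$ generators.
An even lattice of signature $(n_+, n_-)$ with discriminant form $q$
exists if $n_+ - n_- \equiv \operatorname{sign} q \pmod 8$ and $n_+ + n_- > d$.
It is unique if it is indefinite and $n_+ + n_- \geq d + 2$.

By the Lefschetz principle, $\NS(X)$ is a primitive sublattice of an even unimodular lattice of rank $22$.
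So its discriminant group is generated by $22 - \rho \leq 5$ elements.
By the existence statement there is a negative definite even lattice $M$ of rank $\rho - 10 \geq 7$ with the same discriminant form.
By uniqueness, $\NS(X) \cong U \oplus E_8 \oplus M$, where $U$ is the hyperbolic plane and $E_8$ is negative definite.

The rest is as in \cite[Section 3]{HU}; see \cite{SS} for the facts on elliptic surfaces.
Let $e, e'$ be the standard isotropic basis of $U$.
Applying reflections and a sign, we may assume that $e$ is nef, hence the fiber class of a genus one fibration \cite[Section 3]{PSS}.
The class $e' - e$ has square $-2$ and degree $1$ on the fibers, so it is effective and one of its components is a section.
The irreducible components of the root system of $e^{\perp}/\bZ e \cong E_8 \oplus M$ correspond to the reducible fibers.
Every root lies in one of the two summands, so there is a fiber of type $\mathrm{II}^*$, which we put at $t = \infty$.
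Now $X$ is the minimal resolution of its Weierstrass model $y^2 = x^3 + a_4 x + a_6$,
and the fiber at infinity gives $\deg a_4 \leq 8 - 4$ and $\deg a_6 = 12 - 5$.
Rescaling $t$ makes $a_6$ monic.
\end{proof}

\subsection{Specialization of cohomology classes}

Let $\pi \colon V' \to V$ be a proper morphism of varieties over an algebraically closed field
that is an isomorphism outside a finite set $\Sigma \subset V$.
By proper base change there is an exact sequence
\begin{equation} \label{eq:blow-up}
H^1(V') \to H^1(\pi^{-1}(\Sigma)) \to H^2(V) \xrightarrow{\pi^*} H^2(V').
\end{equation}

Suppose $k$ is algebraically closed. For a proper $\cO$-scheme $\cY$ we have the specialization map
\[ \mathrm{sp} \colon H^i(\cY_k) \cong H^i(\cY) \to H^i(\cY_{\Kbar}). \]
It commutes with pullbacks and cup products, and it is bijective if $\cY$ is smooth over $\cO$.
The next lemma is a form of the fact that the Milnor fiber of an isolated two-dimensional hypersurface singularity has no $H^1$.
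We include a proof because our generic fibers are singular.

\begin{lem} \label{lem:sp}
Suppose $k$ is algebraically closed.
Let $\cW = W(F)$ be a Weierstrass surface over $\cO$ such that $\Sigma = \Sing(\cW_k)$ is finite.
Then $\mathrm{sp} \colon H^2(\cW_k) \to H^2(\cW_{\Kbar})$ is injective.
\end{lem}
\begin{proof}
Let $\Lambda = \mu_{l^n}$. We show that both restriction maps
\[ H^2(\cW, \Lambda) \to H^2(\cW \setminus \Sigma, \Lambda) \to H^2(\cW_K, \Lambda) \]
are injective.
The strict Henselization of $\cW$ at $P \in \Sigma$ is a complete intersection of dimension $3$,
so its punctured spectrum $U_P$ is simply connected \cite[X, Th\'eor\`eme 3.4]{SGA2}.
Hence $H^2_P(\cW, \Lambda) = H^1(U_P, \Lambda) = 0$, and the first map is injective.
The divisor $D = \cW_k \setminus \Sigma$ is smooth and connected, and $\cW$ is regular along it.
By purity for divisors \cite[Cycle, 2.1]{SGA4h}, the kernel of the second map is generated by $c_1(\cO_{\cW \setminus \Sigma}(D))$.
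This class is zero, since $D$ is the divisor of a uniformizer of $\cO$.

The same argument applies over every finite extension $K'$ of $K$, and the special fiber does not change.
So $H^2(\cW_k, \Lambda) \to H^2(\cW_{K'}, \Lambda)$ is injective for all $K'$.
Take the direct limit over $K'$, then the inverse limit over $n$, and invert $l$.
\end{proof}

\section{Proof of main theorem}

In Section \ref{subsec:constraint} we derive from hypothesis (\ref{item:dominated}) of Theorem \ref{thm:main} a constraint on the special fibers of Weierstrass models.
We construct the model in Section \ref{subsec:normal form}, examine its singularities in Section \ref{subsec:singularities},
and conclude in Section \ref{subsec:end}.

\subsection{A constraint on the special fiber} \label{subsec:constraint}

\begin{prop} \label{prop:constraint}
Let $k$ and $\cW$ be as in Lemma \ref{lem:sp}.
Suppose $\cW_{\Kbar}$ has at worst RDPs and is rationally dominated by $\cS_{\Kbar}$, with $\cS$ as in Theorem \ref{thm:main}.
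Then $\pi^* \colon H^2(\cW_k) \to H^2(W')$ is injective for every proper surjective morphism $\pi \colon W' \to \cW_k$.
\end{prop}

\begin{proof}
We may replace $K$ with finite extensions.
Let $X$ be the minimal resolution of $\cW_K$.
Blowing up $\cS_K$ successively at rational points, we obtain a smooth projective surface $Y$ with a surjective morphism $Y \to X$.
The maps
\begin{equation} \label{eq:injections}
H^2(\cW_k) \xrightarrow{\mathrm{sp}} H^2(\cW_{\Kbar}) \to H^2(X_{\Kbar}) \to H^2(Y_{\Kbar})
\end{equation}
are injective: the first by Lemma \ref{lem:sp},
the second by \eqref{eq:blow-up} since the exceptional curves of an RDP form a tree of $\bP^1$'s,
and the third by the projection formula.

We choose a model of $Y$ on which every class of degree $2$ extends.
The space $H^2(Y_{\Kbar})$ is spanned by $H^2(\cS_{\Kbar})$ and the classes of the exceptional divisors,
and every divisor is a difference of very ample ones.
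Hence there are embeddings $Y \hookrightarrow \bP^{n_j}_K$ ($1 \leq j \leq J$, with $J \geq 1$) such that,
for $\cT = \cS \times_{\cO} \prod_j \bP^{n_j}_{\cO}$,
the map $H^2(\cT_{\Kbar}) \to H^2(Y_{\Kbar})$ is surjective.
Let $\cY$ be the closure of $Y$ in $\cT \times_{\cO} \cW$.
It is flat and proper over $\cO$ with generic fiber $Y$.
Since $\cT$ is smooth and proper, $\mathrm{sp} \colon H^2(\cY_k) \to H^2(Y_{\Kbar})$ is surjective.

Let $f \colon \cY_k \to \cW_k$ be the projection, and let $\pi' \colon Y' \to \cY_k$ be the base change of $\pi$ by $f$.
Then $\pi'^*$ is injective on $H^4$.
Indeed, $H^4(\cY_k) = \bigoplus_Z H^4(Z)$, where $Z$ runs over the irreducible components of the surface $\cY_k$,
and each $Z$ is the image of an integral closed surface $Z' \subset Y'$,
for which $H^4(Z) \to H^4(Z')$ is multiplication by the degree.

Now let $\alpha \in H^2(\cW_k)$ satisfy $\pi^* \alpha = 0$.
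Then $\pi'^* f^* \alpha = 0$, and so $f^* \alpha \cup \beta = 0$ for all $\beta \in H^2(\cY_k)$.
Thus $\mathrm{sp}(f^* \alpha)$ is orthogonal to the whole of $H^2(Y_{\Kbar})$, and it vanishes by Poincar\'e duality.
This class is the image of $\alpha$ under \eqref{eq:injections}. Hence $\alpha = 0$.
\end{proof}

\subsection{A normal form at the prime $2$} \label{subsec:normal form}

Give $t, x, y$ the weights $6, 14, 21$. Then
\[ F_0 = y^2 - x^3 - t^7 \]
is homogeneous of weight $42$.

\begin{defn}
A polynomial $F \in R[t,x,y]$ is \emph{admissible} if all terms of $F - F_0$ have weight less than $42$.
Equivalently, $F$ has the form \eqref{eq:weierstrass} with $\deg a_i \leq i$ for $i \leq 4$ and with $a_6$ monic of degree $7$.
An admissible $F$ is \emph{normalized} if it contains none of the ten monomials
\begin{equation} \label{eq:ten}
x^2, \ t x^2, \ t^2 x^2, \qquad x, \ t^4 x, \qquad t, \qquad 1, \ t^2, \ t^4, \ t^6 .
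\end{equation}
An \emph{admissible substitution} adds to each variable terms of lower weight. That is, it has the form
\[
g \colon (t, x, y) \mapsto (t + c, \ x + r(t), \ y + s(t) x + w(t)),
\]
with $c \in R$, $\deg r \leq 2$, $\deg s \leq 1$ and $\deg w \leq 3$.
We say that $F$ and $F \circ g$ are \emph{equivalent}.
\end{defn}

Admissible substitutions form a group, with $1 + 3 + 2 + 4 = 10$ parameters.
They preserve the admissibility of $F$ and the isomorphism class of $W(F)$.

\begin{lem} \label{lem:normal form}
\leavevmode
\begin{enumerate}
\item Over a field of characteristic $2$, if $g$ is admissible and $F_0 \circ g$ is normalized, then $g$ is the identity. \label{item:rigid}
\item Over $\Kbar$, every admissible $F$ is equivalent to a normalized one. \label{item:exists}
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{item:rigid})
In characteristic $2$ we have
\[ F_0 \circ g = y^2 + x^3 + (s^2 + r) x^2 + r^2 x + w^2 + r^3 + (t + c)^7 . \]
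We use the four groups of monomials in \eqref{eq:ten} in turn.
The first gives $r = s^2$.
Writing $s = s_0 + s_1 t$, we get $r^2 = s_0^4 + s_1^4 t^4$, so the second gives $s = r = 0$.
The coefficient of $t$ is now $c^6$, so $c = 0$.
The last group gives $w = 0$.

(\ref{item:exists})
Let $p = (p_1, \dots, p_{10})$ be the parameters of $g$, and give them the positive weights that make $g$ homogeneous.
For a monomial $m$ in \eqref{eq:ten}, let $\Phi_m(p)$ be the coefficient of $m$ in $F \circ g$.
Its terms have weight at most $d_m = 42 - \wt(m) > 0$,
and its part of weight $d_m$ is the coefficient $\Phi^0_m \in \bZ[p]$ of $m$ in $F_0 \circ g$.

By (\ref{item:rigid}), the $\Phi_m^0$ have no common zero $p \neq 0$ over $\overline{k}$.
Then they have none over $\Kbar$ either, since a weighted rescaling would make such a zero integral with nonzero reduction.
Homogenize $\Phi_m$ to weight $d_m$ using a new variable $h$ of weight $1$.
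The resulting ten polynomials in eleven variables vanish at the origin,
so by Krull's height theorem they have a common zero $(p, h) \neq 0$ over $\Kbar$.
We have just excluded $h = 0$, so we can rescale to $h = 1$.
Then all $\Phi_m(p)$ vanish.
\end{proof}

\begin{prop} \label{prop:model}
Let $X$ be a K3 surface over $K$ of geometric Picard number at least $17$.
After a finite extension of $K$, there is an admissible $F \in \cO[t,x,y]$ such that
\begin{itemize}
\item $W(F)_{\Kbar}$ has at worst RDPs, and $X$ is the minimal resolution of $W(F)_K$;
\item the reduction $\overline{F}$ is not equivalent to $F_0$ over $\overline{k}$.
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{prop:equation} and Lemma \ref{lem:normal form}(\ref{item:exists}),
$X_{\Kbar}$ is the minimal resolution of $W(F)$ for a normalized $F = F_0 + \sum_m \gamma_m m$ over $\Kbar$,
where $m$ runs over the monomials of weight less than $42$.
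As the Weierstrass model of an elliptic K3 surface, $W(F)$ has at worst RDPs.
Some $\gamma_m$ is nonzero, because the surface $F_0 = 0$ is rational: on it $t = (y/t^3)^2 - (x/t^2)^3$.

Let $v \colon \Kbar \to \bQ \cup \{\infty\}$ be the valuation, and take $\lambda \in \Kbar^*$ with
\[ v(\lambda) = \min_m \frac{v(\gamma_m)}{42 - \wt(m)} . \]
Replace $F$ with $\lambda^{-42} F(\lambda^6 t, \lambda^{14} x, \lambda^{21} y)$.
This divides $\gamma_m$ by $\lambda^{42 - \wt(m)}$, so now all $\gamma_m$ are integral and at least one is a unit.
Thus $\overline{F}$ is normalized and different from $F_0$.
By Lemma \ref{lem:normal form}(\ref{item:rigid}) it is not equivalent to $F_0$.
Finally, $F$ and the morphism $X_{\Kbar} \to W(F)$ are defined over a finite extension of $K$.
\end{proof}

\subsection{Singularities in characteristic $2$} \label{subsec:singularities}

\begin{prop} \label{prop:singularities}
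Suppose $k$ is algebraically closed.
Let $F \in k[t,x,y]$ be admissible and not equivalent to $F_0$, and let $W = W(F)$.
\begin{enumerate}
\item $\Sing(W)$ is finite. \label{item:finite}
\item If some $P \in \Sing(W)$ is not an RDP,
then there is a proper surjective morphism $\pi \colon W' \to W$ such that $\pi^*$ is not injective on $H^2(W)$. \label{item:kernel}
\end{enumerate}
\end{prop}
\begin{proof}
(\ref{item:finite})
The parts of highest weight of $F$, $\partial F/\partial x$ and $\partial F/\partial t$ are $F_0$, $x^2$ and $t^6$.
These generate an ideal of finite colength, so the affine surface $F = 0$ has finitely many singular points.
There is at most one more, over $t = \infty$.

(\ref{item:kernel})
We first determine the shape of $F$.
After a translation of $t$, the point $P$ lies over $t = 0$ or $t = \infty$.
Consider the Weierstrass equation in the corresponding coordinate $z = t$ or $z = 1/t$.
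Its discriminant may be identically zero, so we replace its coefficient $a_3$ with $a_3 + z^N$ for a large $N \geq 6$.
Then $\Delta \neq 0$, as $\Delta$ has degree $4$ in $a_3$,
and the singularity at $P$ is unchanged by Proposition \ref{prop:local}(\ref{item:determinacy}).
We apply Proposition \ref{prop:local}(\ref{item:tate}) to the new equation.
By (a) it is not minimal.
At $t = \infty$ the hypothesis of (c) holds because $F$ is admissible, so $P$ lies over $t = 0$.
By (b), a substitution with $r, s, w \in k[[t]]$ achieves $t^i \mid a_i$ for all $i$.
Since $N \geq 6$, it does the same for the original $F$.

These divisibilities are preserved by further substitutions
$x \mapsto x + t^2 r'$, $y \mapsto y + t s' x + t^3 w'$ with $r', s', w' \in k[[t]]$.
So we may take $r, s, w$ to be polynomials of degree at most $1, 0, 2$ respectively, and then the substitution is admissible.
Comparing $t^i \mid a_i$ with the degrees of the $a_i$, we may therefore assume $F = G - t^7$, where
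\[
G = y^2 + c_1 t x y + c_3 t^3 y - x^3 - c_2 t^2 x^2 - c_4 t^4 x - c_6 t^6, \qquad c_i \in k .
\]
The point $P$ is the origin, this being the only singular point over $t = 0$.

The polynomial $G$ is homogeneous of degree $6$ when $t, x, y$ have degrees $1, 2, 3$.
It defines a Weierstrass cubic $C \subset \bP(1,2,3)$,
which is the union of the affine curve $C^{\circ} = (G(1, \xi, \eta) = 0)$ and one smooth point.
If $C$ were cuspidal, then a substitution $x \mapsto x + r_0 t^2$, $y \mapsto y + s_0 t x + w_0 t^3$ with $r_0, s_0, w_0 \in k$
would take $G$ to $y^2 - x^3$, and $F$ would be equivalent to $F_0$.
Hence $C$ is smooth or nodal, and $H^1(C) \neq 0$.

Let $\pi \colon W' \to W$ be the weighted blow-up at $P$ with respect to the degrees $(1,2,3)$.
Its exceptional curve is cut out by the initial form $G$ of $F$, so it is $C$.
The chart with coordinates $t$, $\xi = x/t^2$, $\eta = y/t^3$ is the surface $t = G(1, \xi, \eta)$.
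It is isomorphic to $\bA^2$ and meets $C$ in $C^{\circ}$.
Thus the composite $H^1(W') \to H^1(C) \to H^1(C^{\circ})$ factors through $H^1(\bA^2) = 0$.
The second map is injective, since we removed a smooth point, so the first is zero.
By \eqref{eq:blow-up}, the kernel of $\pi^*$ on $H^2(W)$ is isomorphic to $H^1(C) \neq 0$.
\end{proof}

\subsection{End of proof of Theorems \ref{thm:kummer} and \ref{thm:main}} \label{subsec:end}

Let $X$ be as in Theorem \ref{thm:main}.
Extend $K$ and take $F$ as in Proposition \ref{prop:model}, and let $\cW = W(F)$.
Its geometric generic fiber has at worst RDPs.
To check the same for the geometric special fiber, we may pass to the strict Henselization of $\cO$, whose residue field is $\overline{k}$.
By Proposition \ref{prop:singularities}(\ref{item:finite}) the special fiber has finitely many singular points, so Proposition \ref{prop:constraint} applies.
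It shows that a morphism $\pi$ as in Proposition \ref{prop:singularities}(\ref{item:kernel}) cannot exist.
Hence all singular points are RDPs.
By Theorem \ref{thm:artin}, $X$ has potential good reduction. This proves Theorem \ref{thm:main}.

Now let $X = \Km(A)$ be as in Theorem \ref{thm:kummer}.
The sixteen exceptional curves and an ample class are linearly independent in $\NS(X_{\Kbar})$, which gives hypothesis (\ref{item:rank}).
The abelian scheme $\cS = \cA$ and the quotient map $A \dashrightarrow X$ give hypothesis (\ref{item:dominated}).
This proves Theorem \ref{thm:kummer}. \qed

\section{Examples}

The following illustrations are not used in the proof.

\begin{example} \label{ex:short form}
Rescaling the equation of Proposition \ref{prop:equation} is not enough by itself.
The equation $y^2 = x^3 + t^7 + 1$ is integral and its constant term is a unit, but its reduction is equivalent to $F_0$.
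The substitution $y \mapsto y + 1$ gives the normalized equation $y^2 + 2y = x^3 + t^7$.
Rescaling with $\lambda^{21} = 2$ gives $y^2 + y = x^3 + t^7$, whose reduction is smooth apart from the RDP over $t = \infty$.
\end{example}

\begin{example}
Let $E$ be the curve $y^2 + y = x^3$, which has $j$-invariant $0$ and good supersingular reduction at $2$.
The transcendental lattice of $\Km(E \times E)$ is $\left(\begin{smallmatrix} 4 & 2 \\ 2 & 4 \end{smallmatrix}\right)$.
This is also the transcendental lattice of $E \times E'$ with $j(E') = 54000$,
so over $\Kbar$ the surface $\Km(E \times E)$ is the Shioda--Inose surface of $E \times E'$ \cite{SI}.
Inose's formula (see \cite{Shi}) gives the equation $y^2 = x^3 + t^5 (t^2 - 11 t - 1)$.
A normalized form is
\[ y^2 + 2 \sqrt{-11}\, t^3 y = x^3 + t^7 - t^5 . \]
Its reduction is the quasi-elliptic surface $y^2 = x^3 + t^7 + t^5$,
whose singularities are RDPs of types $E_8$, $D_4$, $E_8$ over $t = 0, 1, \infty$.
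\end{example}

\begin{example}
Without hypothesis (\ref{item:dominated}) of Theorem \ref{thm:main}, the model of Proposition \ref{prop:model} can have a worse singularity.
The normalized equation $y^2 + t^3 y = x^3 + t^7 + 2 t^5$ defines a K3 surface with two fibers of type $\mathrm{II}^*$, hence of Picard number at least $18$.
Its reduction has the form $G - t^7$, and $C$ is the elliptic curve $\eta^2 + \eta = \xi^3$.
\end{example}

\begin{thebibliography}{Mat15b}

\bibitem[Art74]{Art}
M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem[BGM12]{BGM}
Y. Boubakri, G.-M. Greuel, and T. Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. \textbf{25} (2012), 61--85.

\bibitem[Bri81]{Bri}
E. Brieskorn, \emph{The unfolding of exceptional singularities}, Nova Acta Leopoldina (N.F.) \textbf{52} (1981), no.~240, 65--93.

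\bibitem[HU14]{HU}
K. Hashimoto and K. Ueda, \emph{The ring of modular forms for the even unimodular lattice of signature $(2,10)$}, arXiv:1406.0332.

\bibitem[Kat78]{Kat}
T. Katsura, \emph{On Kummer surfaces in characteristic $2$}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, 525--542.

\bibitem[LS22]{LS}
C. Lazda and A. N. Skorobogatov, \emph{Reduction of Kummer surfaces modulo $2$ in the non-supersingular case}, arXiv:2205.13831.

\bibitem[Liu02]{Liu}
Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Loo84]{Loo}
E. Looijenga, \emph{The smoothing components of a triangle singularity. II}, Math. Ann. \textbf{269} (1984), 357--387.

\bibitem[Mat15a]{Mat15a}
Y. Matsumoto, \emph{On good reduction of some K3 surfaces related to abelian surfaces}, Tohoku Math. J. (2) \textbf{67} (2015), 83--104.

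\bibitem[Mat15b]{Mat15b}
Y. Matsumoto, \emph{Good reduction criterion for K3 surfaces}, Math. Z. \textbf{279} (2015), 241--266.

\bibitem[Mat16]{Mat16}
Y. Matsumoto, \emph{Degeneration of K3 surfaces with non-symplectic automorphisms}, arXiv:1612.07569.

\bibitem[Mat23]{Mat23}
Y. Matsumoto, \emph{Supersingular reduction of Kummer surfaces in residue characteristic $2$}, arXiv:2302.09535.

\bibitem[Mat24]{Mat24}
Y. Matsumoto, \emph{Inseparable Kummer surfaces}, arXiv:2403.02770.

\bibitem[Nik79]{Nik}
V. V. Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem[PS71]{PSS}
I. I. Piatetski-Shapiro and I. R. Shafarevich, \emph{A Torelli theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 530--572.

\bibitem[RS82]{RS}
A. N. Rudakov and I. R. Shafarevich, \emph{On the degeneration of K3 surfaces over fields of finite characteristic}, Math. USSR-Izv. \textbf{18} (1982), 561--574.

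\bibitem[Sai04]{Sai}
T. Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. \textbf{13} (2004), 287--321.

\bibitem[SS10]{SS}
M. Sch\"utt and T. Shioda, \emph{Elliptic surfaces}, Algebraic geometry in East Asia (Seoul, 2008), Adv. Stud. Pure Math. \textbf{60}, 2010, 51--160.

\bibitem[SGA2]{SGA2}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4$\frac12$]{SGA4h}
P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem[Shi06]{Shi}
T. Shioda, \emph{Kummer sandwich theorem of certain elliptic K3 surfaces}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{82} (2006), 137--140.

\bibitem[SI77]{SI}
T. Shioda and H. Inose, \emph{On singular K3 surfaces}, Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 119--136.

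\bibitem[TY20]{TY}
T. Takamatsu and S. Yoshikawa, \emph{Minimal model program for semi-stable threefolds in mixed characteristic}, arXiv:2012.07324.

\bibitem[Tat75]{Tat}
J. Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, Modular functions of one variable IV, Lecture Notes in Math. \textbf{476}, Springer, 1975, 33--52.

\end{thebibliography}

\end{document}
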